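\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide,hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Le}{\mathcal{L}_{g,n}^{\epsilon}}
\newcommand{\Lu}{\mathcal{L}_{g,n}^{u_\epsilon}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\qTr}{qTr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\title[Quantum graph algebras at roots of unity]{A short proof of the structure theorems for\\ quantum graph algebras at roots of unity}
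\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baseilhac, Faitg and Roche have determined the PI-degrees and the centers of the quantum graph algebra $\Le$ at a root of unity of odd order, and of its subalgebra $\Lu$ of invariants under the small quantum group. We give a short proof of their theorems, for every simply-connected semisimple group, every genus and any number of punctures. The main point is that the leading term of the product of $\Le$ is, up to scalars, the product of a quantum function algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a simply-connected complex semisimple group $G$, with Lie algebra $\g$, rank $m$ and $N$ positive roots. Fix also integers $g,n\geq 0$ such that $r:=2g+n\geq 1$. The fundamental group of a surface of genus $g$ with $n$ punctures and one boundary circle is free of rank $r$, so its representations in $G$ form the variety $G^r$. The quantum graph algebra of Alekseev--Grosse--Schomerus \cite{AGS} and Buffenoir--Roche \cite{BuR} deforms $\Oo(G^r)$ along the Fock--Rosly bracket \cite{FR}. We consider its specialization $\Le$ at a root of unity $\e$ of odd order $l$, and the subalgebra $\Lu$ of invariants under the small quantum group $u_\e$.

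Baseilhac, Faitg and Roche \cite{BFR2} proved that these two algebras are domains, and found their PI-degrees and their centers. Before that, the PI-degrees for $g=0$ were obtained in \cite{BR}, the center and Azumaya locus of $\Ll_{g,0}^\e$ in \cite{GJS}, and the centers and PI-degrees of stated $SL_k$-skein algebras in \cite{KW}. For the center in the case $(g,n)=(0,1)$, see also \cite{Vu}.

The proof in \cite{BFR2} embeds $\Le$, by a modified Alekseev morphism, into a tensor product of extended Heisenberg doubles and unrestricted quantum groups. It also uses the Joseph--Letzter description of the locally finite part of $U_q(\g)$, the factorizability of $u_\e$, an integral quantum Killing form, and the De Concini--Kac--Procesi theorem on the center of the unrestricted quantum group. None of these appears below. We compare $\Le$ directly with the quantum function algebra $\Oo_\e(G^r)$, whose structure is classical.

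\medskip
\noindent{\bf Statements and plan of the paper.}
Our assumptions on $\e$ are those of the main theorems of \cite{BFR2}, and are recalled in \S\ref{notation}. The statements involve three objects defined in \S\ref{prelim}: the Frobenius subalgebra $\Zz_0=\Zz_0(\Le)\cong\Oo(G^r)$, the subalgebra $\Zz_1=\Zz_1(\Le)$ generated by the quantum traces at the punctures, and the quantum moment map $\dd\colon\Ll_{0,1}^\e\to\Le$. We write $\Zz(\fA)$ for the center of a domain $\fA$ and $Q(\fA)$ for its central localization. The following are Theorems 1.2, 1.3 and 1.4 of \cite{BFR2}.

\begin{teo}\label{A}
{\rm (see Lem.\,\ref{central}, Prop.\,\ref{leading}, Th.\,\ref{centerL})}
The algebra $\Le$ is a domain, and is free of rank $l^{r\dim\g}$ over $\Zz_0$. Its central localization is a division algebra, central simple of PI-degree $l^{g\dim\g+nN}$.
\end{teo}

\begin{teo}\label{B}
{\rm (see Th.\,\ref{centerLu})}
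For $(g,n)\neq(0,1)$, the central localization of $\Lu$ is a division algebra, central simple of PI-degree $l^{g\dim\g+(n-1)N-m}$.
\end{teo}

\begin{teo}\label{C}
{\rm (see \S\ref{end})}
\begin{enumerate}
\item The centers of $\Le$ and $\Lu$ are Noetherian and integrally closed, and they are the trace rings of these algebras.
\item $\Zz(\Le)$ is free of rank $l^{mn}$ over $\Zz_0$, and multiplication is an isomorphism
\[ j\colon \Zz_0\otimes_{\Zz_0\cap\Zz_1}\Zz_1\longrightarrow\Zz(\Le). \]
\item For $(g,n)\neq(0,1)$, $\Zz(\Lu)$ is free of rank $l^{m(n+1)}$ over $\Zz_0$, and multiplication is an isomorphism
\[ j_2\colon \Zz(\Le)\otimes_{\dd((\Zz_0\cap\Zz_1)(\Ll_{0,1}^\e))}\dd\bigl(\Zz_1(\Ll_{0,1}^\e)\bigr)\longrightarrow\Zz(\Lu). \]
\end{enumerate}
\end{teo}

The restriction in (3) is not repeated in \cite[Th.\,1.4]{BFR2}, but it is necessary (Rmk.\,\ref{exception}). We do not need the intermediate result \cite[Th.\,1.1]{BFR2}; it is recovered in Rmk.\,\ref{extension}.

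Sections \ref{general} and \ref{prelim} contain the definitions and the results we quote. Besides textbook material, we use three theorems on quantum groups: the structure of $\Oo_\e(G)$ (Th.\,\ref{DL}), the coproduct of the longest braid operator (Th.\,\ref{KR}), and the moment map identity for generic $q$ (Th.\,\ref{QMM}). The first and the third are also quoted in \cite{BFR2}.

In Section \ref{structure} we order the weights at the $2r$ ends of the generating loops so that all the defining relations of $\Le$ become triangular. The leading terms then multiply as in $\Oo_\e(G^r)^{\rm op}$, up to a bicharacter. This shows at once that $\Le$ is a domain, and it reduces the lower bound on the PI-degree to a computation with weights modulo $l$.

In Section \ref{centers} we show that two explicit finite coverings $Y$ and $Y'$ of $G^r$ are normal and irreducible, and we identify them with the spectra of the two centers. In \cite{BFR2} the normality of $Y'$ is obtained by analogy with that of $Y$; here both are proved by one argument. The equality between $\Lu$ and the centralizer of the moment map, for which the modified Alekseev morphism was introduced, follows by cancellation in a domain.

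Several ideas are borrowed. The central elements of \S\ref{graph}, the injectivity argument for $\dd$, and the use of the double centralizer theorem in \S\ref{invariants} follow \cite{BR,BFR2}. Recognizing a center as a normal subring of the correct rank, by means of Serre's criterion, is the method of De Concini--Kac--Procesi \cite{DKP}, who treated the variety $Y$ for $(g,n)=(0,1)$. Bounding a PI-degree by a degeneration is familiar from \cite{DP}. Filtrations were used for the Noetherianity of graph algebras in \cite{BR,BFR1}, and for the integrality of stated skein algebras in \cite{LY}. Our order on the ends of the loops is the ciliation of \cite{FR}. The central monomials in Step 1 of Prop.\,\ref{bound} correspond to those of Enriquez \cite{En}, and the differential in Lem.\,\ref{smooth} is computed as in Goldman \cite{Go}.

\medskip
\noindent{\bf Applications to representations.}
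By general PI theory \cite[\S III.1]{BG}, the two PI-degrees are the largest dimensions of the simple modules of $\Le$ and $\Lu$. Every point of a dense open subset of $Y$, respectively $Y'$, is the central character of exactly one simple module, which has that dimension.

\section{General preliminaries}\label{general}

\subsection{Lie algebras and parameters}\label{notation}
Let $T\subset G$ be a maximal torus, $W$ the Weyl group, and $Q\subset P$ the root and weight lattices. The simple roots $\alpha_i$ generate the monoid $Q_+$, and the fundamental weights $\varpi_i$ generate $P_+$. Put $\rho=\sum_i\varpi_i$. The invariant form is normalized so that the short roots of each simple factor have square length $2$. Let $d_i=(\alpha_i,\alpha_i)/2$, and let $D$ be the exponent of $P/Q$.

The order $l\geq3$ of $\e$ is odd and prime to $D$ and to all $d_i$. Hence $Q/lQ=P/lP$. A set of representatives of this group is $P_l=\{\sum_i n_i\varpi_i : 0\leq n_i<l\}$. We specialize $q^{1/D}$ to the $l$-th root of unity $\e_D$ such that $\e_D^D=\e$, and write $\e^{(\lambda,\mu)}=\e_D^{D(\lambda,\mu)}$. This is a bicharacter of $P/lP$, and
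\begin{equation}\label{nondeg}
\e^{2(\lambda,\alpha_i)}=1\ \text{ for all } i\quad\Longrightarrow\quad\lambda\in lP.
\end{equation}

\subsection{Central localization of a domain}\label{loc}
Let $\fA$ be a domain which is a finite module over a central Noetherian subring $Z_0$, with fraction field $\KK$. Write $\rk=\dim_\KK(\KK\otimes_{Z_0}-)$. The finite-dimensional domain $\KK\otimes_{Z_0}\fA$ is a division algebra, with center $\KK\otimes_{Z_0}\Zz(\fA)$. It is therefore equal to $Q(\fA)$, and its PI-degree, denoted $\deg\fA$, satisfies
\begin{equation}\label{rank}
\rk\fA=(\deg\fA)^2\,\rk\Zz(\fA).
\end{equation}
We use the following standard facts (see \cite{Ro} for the last two).
\begin{itemize}
\item[(a)] A ring morphism defined on $\fA$ is injective if it is injective on $Z_0$. Indeed, each nonzero element is invertible in $\KK\otimes_{Z_0}\fA$, so it divides a nonzero element of $Z_0$.
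\item[(b)] If $Z_0\subset Z\subset\Zz(\fA)$, the ring $Z$ is integrally closed, and $\rk Z=\rk\Zz(\fA)$, then $Z=\Zz(\fA)$. Indeed, $\Zz(\fA)$ is integral over $Z$ and has the same fraction field.
\item[(c)] (Amitsur--Levitzki.) $\fA$ satisfies the multilinear identity $\sum_{w\in S_{2d}}{\rm sgn}(w)\,x_{w(1)}\cdots x_{w(2d)}=0$ if and only if $d\geq\deg\fA$.
\item[(d)] (Double centralizer theorem.) Let $\EE$ be a central simple algebra over a field $\FF$, and $\mathcal A$ a simple $\FF$-subalgebra with centralizer $\mathcal C$. Then $[\mathcal A:\FF]\,[\mathcal C:\FF]=[\EE:\FF]$ and $\Zz(\mathcal C)=\Zz(\mathcal A)$.
\end{itemize}

\section{Preliminaries on quantum groups and graph algebras}\label{prelim}

The conventions are those of \cite{BFR2}. Summation is implicit in Sweedler's notation.

\subsection{The quantum function algebra}\label{Oe}
The coproduct of $U_q(\g)$ is given by $\Delta(E_i)=E_i\otimes K_i+1\otimes E_i$ and $\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i$. Let $\Gamma_\e$ be the specialization of its divided power form, in the version of \cite{DL}. The small quantum group $u_\e\subset\Gamma_\e$ is generated by the $E_i,F_i,K_i$. Since $K_i^l=1$, it contains an element $K_\lambda$ for each $\lambda\in P/lP$, which acts on the weight $\mu$ by $\e^{(\lambda,\mu)}$. In this subsection, modules are finite-dimensional with weights in $P$.

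The quantum function algebra $\Oo_\e=\Oo_\e(G)\subset\Gamma_\e^*$ is the specialization of the integral Hopf algebra of matrix coefficients. Its product is denoted $\star$. The coregular actions and the right coadjoint action of $\Gamma_\e$ are
\[ (h\rhd\varphi\lhd h')(y)=\varphi(h'yh),\qquad \varphi\cdot h=S(h_{(2)})\rhd\varphi\lhd h_{(1)}. \]
The algebra $\Oo_\e$ is graded by $P\times P$: the component $\Oo_{\mu,\nu}$ is spanned by the coefficients with row of weight $\mu$ and column of weight $\nu$. If $h$ has weight $\beta$, then
\begin{equation}\label{shift}
h\rhd\Oo_{\mu,\nu}\subset\Oo_{\mu,\nu+\beta},\qquad \Oo_{\mu,\nu}\lhd h\subset\Oo_{\mu-\beta,\nu}.
\end{equation}

The quantum Frobenius morphism turns a $G$-module $V$ into a $\Gamma_\e$-module $V^{[l]}$. Its weights are those of $V$ multiplied by $l$, and $u_\e$ acts on it by the counit $\varepsilon$. Taking matrix coefficients, we regard $\Oo(G)$ as a Hopf subalgebra of $\Oo_\e$.

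\begin{teo}[{\cite[\S\S6--7 and Appendix]{DL}, \cite{BGS}}]\label{DL}
The subalgebra $\Oo(G)$ is central in $\Oo_\e(G)$. The algebra $\Oo_\e(G)$ is a domain, free of rank $l^{\dim\g}$ over $\Oo(G)$, and of PI-degree $l^N$.
\end{teo}

See also \cite[\S III.7]{BG} and \cite[Th.\,2.29]{BR}. We will apply this theorem to $G$ and to the semisimple group $G^r$, for which $\Oo_\e(G^r)=\Oo_\e^{\otimes r}$.

The universal $R$-matrix is $R=R_{(1)}\otimes R_{(2)}=\Theta\hat R$. Here $\Theta$ acts by $q^{(\mu,\nu)}$ on a tensor of weights $\mu,\nu$, and $\hat R$ is the ordered product, over the positive roots $\beta$, of the series
\[ \sum_{k\geq0}q_\beta^{k(k-1)/2}(q_\beta-q_\beta^{-1})^k\,[k]_{q_\beta}!\;E_\beta^{(k)}\otimes F_\beta^{(k)},\qquad q_\beta=q^{(\beta,\beta)/2}. \]
At $q=\e$ the terms with $k\geq l$ vanish, and $\Theta$ acts as $l^{-m}\sum_{\lambda,\mu\in P/lP}\e^{-(\lambda,\mu)}K_\lambda\otimes K_\mu$. So $R$ specializes to an element of $u_\e\otimes u_\e$, which is the usual $R$-matrix of $u_\e$ \cite[App.\,A]{Ly}. We have
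\begin{equation}\label{Rhat}
\hat R=1\otimes1+\sum_i(\e^{d_i}-\e^{-d_i})\,E_i\otimes F_i+\cdots,
\end{equation}
where the omitted terms have weights $(\beta,-\beta)$ with $\beta\in Q_+$ of height at least $2$. We put $\Rr(\varphi,\psi)=(\varphi\otimes\psi)(R)$.

\begin{teo}[{\cite{KR,LS}; see \cite[\S7]{KT}}]\label{KR}
Lusztig's braid operator $\mathsf t$ for the longest element of $W$ acts on tensor products of $U_q(\g)$-modules by $\Delta(\mathsf t)=(\mathsf t\otimes\mathsf t)\hat R$.
\end{teo}

On each weight space, $\mathsf t^{\pm1}$ is a sum of products of divided powers with coefficients in $\mathbb Z[q^{\pm1}]$. Hence $\varphi\mapsto\varphi\lhd\mathsf t^{-1}$ specializes to a linear automorphism $\tau$ of $\Oo_\e$.

We need two families of elements of $\Oo_\e$. The first consists of extremal coefficients. For $\lambda\in P_+$, let $p_\lambda\in\Oo_{\lambda,\lambda}$ be the diagonal coefficient at the highest weight vector of the simple module of highest weight $\lambda$. Define $k_\lambda\in\Oo_{-\lambda,-\lambda}$ in the same way from the lowest weight $-\lambda$. If $h_\pm$ has nonzero weight in $\pm Q_+$, then
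\begin{equation}\label{kill}
h_+\rhd p_\lambda=p_\lambda\lhd h_-=0,\qquad h_-\rhd k_\lambda=k_\lambda\lhd h_+=0.
\end{equation}
Put $k_i^+=E_i\rhd k_{\varpi_i}$ and $k_i^-=k_{\varpi_i}\lhd F_i$. Since $F_iE_i$ fixes a lowest weight vector of weight $-\varpi_i$, we have
\begin{equation}\label{kpm}
F_i\rhd k_i^+=k_i^-\lhd E_i=k_{\varpi_i}\neq0.
\end{equation}

The second family consists of quantum traces. Let $I=\mc[P]^W=\Oo(G)^G$. For $f\in I$ put $f^{[l]}(a)=f(a^l)$, and let $I^{[l]}\cong I$ be the subalgebra of $I$ formed by these functions.

\begin{lem}\label{traces}
The ring $I$ is free of rank $l^m$ over $I^{[l]}$. There is an algebra morphism $\qTr\colon I\to\Oo_\e$ sending the character of any $\Gamma_\e$-module $V$ to $h\mapsto{\rm Tr}_V(K_{2\rho}h)$. Its values are invariant under the coadjoint action, and
\begin{equation}\label{adams}
\qTr(f^{[l]})=f\in\Oo(G)\qquad\text{for all } f\in I.
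\end{equation}
\end{lem}

\begin{proof}
Let $\chi_\lambda$ be the Weyl characters. For $\lambda\in P_l$ and $\mu\in P_+$, the product $\chi_\lambda\chi_\mu^{[l]}$ has highest term $e^{\lambda+l\mu}$. Each dominant weight occurs once in this way, so the $\chi_\lambda$ with $\lambda\in P_l$ form a basis of $I$ over $I^{[l]}$.

The characters of the simple $\Gamma_\e$-modules form a basis of $I$, by highest weight theory \cite[\S11.2]{CP}. Traces are additive on exact sequences, so $\qTr$ is well defined. It is multiplicative because $K_{2\rho}$ is grouplike. Its values are invariant by cyclicity of the trace, because $S^2$ is conjugation by $K_{2\rho}$. Finally, if $f$ is the character of a $G$-module $V$, then $V^{[l]}$ has character $f^{[l]}$ and $K_{2\rho}$ acts trivially on it. This gives \eqref{adams}.
\end{proof}

\subsection{The graph algebra and its central elements}\label{graph}
As a vector space $\Le=\Oo_\e^{\otimes r}$, and $x\cdot h$ denotes the diagonal coadjoint action. Label the tensor factors by $b_1<a_1<\dots<b_g<a_g<c_1<\dots<c_n$, and let $\ii_s$ be the inclusion of the factor $s$. The product is determined as follows \cite[\S3.2]{BFR2}. A pure tensor $\bigotimes_s\varphi_s$ is the product of the $\ii_s(\varphi_s)$ in increasing order, and
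\begin{align}
\ii_s(\varphi)\ii_s(\psi)&=\Rr(\psi_{(1)},S\varphi_{(3)})\,\Rr(\psi_{(3)},\varphi_{(2)})\;\ii_s(\varphi_{(1)}\star\psi_{(2)}),\label{rel1}\\
\ii_{a_i}(\varphi)\ii_{b_i}(\psi)&=\Rr(\psi_{(1)},S\varphi_{(5)})\,\Rr(\psi_{(2)},\varphi_{(1)})\,\Rr(\varphi_{(2)},\psi_{(4)})\,\Rr(\psi_{(5)},\varphi_{(4)})\label{rel2}\\
&\qquad\times\ii_{b_i}(\psi_{(3)})\ii_{a_i}(\varphi_{(3)}),\notag\\
\ii_t(\varphi)\ii_s(\psi)&=\Rr(\psi_{(1)},S\varphi_{(5)})\,\Rr(\psi_{(2)},\varphi_{(1)})\,\Rr(S\psi_{(4)},\varphi_{(2)})\,\Rr(\psi_{(5)},\varphi_{(4)})\label{rel3}\\
&\qquad\times\ii_s(\psi_{(3)})\ii_t(\varphi_{(3)}),\notag
\end{align}
where \eqref{rel3} applies to all pairs $s<t$ other than the $(b_i,a_i)$. By definition
\[ \Lu=\{x\in\Le : x\cdot h=\varepsilon(h)x\text{ for all }h\in u_\e\},\qquad \Zz_0=\Oo(G)^{\otimes r},\qquad \Zz_1=1^{\otimes2g}\otimes\qTr(I)^{\otimes n}. \]

\begin{lem}\label{central}
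The subspace $\Zz_0$ is a central subalgebra of $\Le$, and it multiplies on $\Le$ as it does on $\Oo_\e^{\otimes r}$. In particular $\Le$ is free of rank $l^{r\dim\g}$ over $\Zz_0$. Each $\ii_{c_j}\circ\qTr$ is an algebra morphism $I\to\Zz(\Le)$.
\end{lem}

\begin{proof}
Since $R\in u_\e\otimes u_\e$, we have $\Rr(z,\varphi)=\Rr(\varphi,z)=\varepsilon(z)\varepsilon(\varphi)$ for $z\in\Oo(G)$. So all factors $\Rr$ drop out of \eqref{rel1}--\eqref{rel3} when $\varphi$ or $\psi$ lies in $\Oo(G)$. With Th.\,\ref{DL}, this proves the claims on $\Zz_0$.

By the $R$-matrix axioms, \eqref{rel1} and \eqref{rel3} can be written as
\begin{align*}
\ii_s(\varphi)\ii_s(\psi)&=\ii_s\bigl((S(R_{(2)})\rhd\varphi)\star(\psi\cdot R_{(1)})\bigr)=\ii_s\bigl((\psi\lhd R_{(1)})\star(\varphi\cdot R_{(2)})\bigr),\\
\ii_t(\varphi)\ii_s(\psi)&=\ii_s(\psi\cdot R_{(1)})\,\ii_t(\varphi\cdot R_{(2)}).
\end{align*}
To check this, expand the coadjoint actions using $(\Delta\otimes{\rm id})R=R_{13}R_{23}$, $({\rm id}\otimes\Delta)R=R_{13}R_{12}$ and $(S\otimes S)R=R$; the second expression in the first line also uses $R\Delta=\Delta^{\rm op}R$. Now let $z$ be invariant. The first line gives $\ii_s(\varphi)\ii_s(z)=\ii_s(\varphi\star z)=\ii_s(z)\ii_s(\varphi)$, and the second shows that $\ii_{c_j}(z)$ commutes with all other factors.
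\end{proof}

\begin{remark}\label{extension}
Restriction is a Hopf surjection $\pi\colon\Oo_\e\to u_\e^*$, whose kernel is generated by the augmentation ideal of $\Oo(G)$ \cite[Th.\,III.7.10]{BG}. The graph algebra $\Ll_{g,n}(u_\e)$ is defined on $(u_\e^*)^{\otimes r}$ by \eqref{rel1}--\eqref{rel3}, with the same $R$. So $\pi^{\otimes r}\colon\Le\to\Ll_{g,n}(u_\e)$ is a surjective algebra morphism. By Lem.\,\ref{central}, its kernel is generated by the augmentation ideal of $\Zz_0$. This is the central extension of \cite[Th.\,1.1]{BFR2}.
\end{remark}

\subsection{Quantum moment map}
The maps $\ii_s$ are invertible in the convolution algebra ${\rm Hom}_\mc(\Oo_\e,\Le)$. The moment map is the convolution product
\[ \dd=\prod_{i=1}^g\bigl(\mathsf v^2\,\ii_{b_i}\,\ii_{a_i}^{-1}\,\ii_{b_i}^{-1}\,\ii_{a_i}\bigr)\prod_{j=1}^n\ii_{c_j}, \]
where $\mathsf v^2$ is evaluation at $\mathsf uS(\mathsf u)\in u_\e$, with $\mathsf u=S(R_{(2)})R_{(1)}$. Denote the coordinates of $G^r$ by $B_1,A_1,\dots,B_g,A_g,M_1,\dots,M_n$. On the subcoalgebra $\Oo(G)$, the form $\mathsf v^2$ is the counit and the $\ii_s$ are the pull-backs by these coordinates. Therefore
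\begin{equation}\label{M0}
\dd(f)=f\circ M_0\quad\text{for }f\in\Oo(G),\qquad\text{where}\quad M_0=\prod_{i=1}^gB_iA_i^{-1}B_i^{-1}A_i\prod_{j=1}^nM_j.
\end{equation}

\begin{teo}[{\cite[Lem.\,7.12 and Th.\,7.14]{BFR1}}]\label{QMM}
The map $\dd\colon\Ll_{0,1}^\e\to\Le$ is an algebra morphism. If $R'$ is a second copy of $R$, then for all $x\in\Le$ and $\varphi\in\Oo_\e$,
\begin{equation}\label{moment}
x\,\dd(\varphi)=\dd\bigl(R'_{(2)}\rhd\varphi\lhd R_{(1)}\bigr)\,\bigl(x\cdot R_{(2)}R'_{(1)}\bigr).
\end{equation}
\end{teo}

The quoted result is for generic $q$, in the form $x\mu(h)=\mu(h_{(1)})(x\cdot h_{(2)})$, where $h=(\varphi\otimes{\rm id})(R_{12}R_{21})$ and $\mu(h)=\dd(\varphi)$. This is \eqref{moment}, because $\Delta(h)=(\varphi\otimes{\rm id}\otimes{\rm id})(R_{13}R_{12}R_{21}R_{31})$. All the maps involved, including the $\ii_s^{-1}$, are built from $\Rr$ and the Hopf operations. So they preserve the integral forms, and the identities specialize to $\e$.

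\section{Structure results for \texorpdfstring{$\Le$}{the graph algebra}}\label{structure}

\subsection{A second product on \texorpdfstring{$\Oo_\e$}{the quantum function algebra}}
Let $\Bb$ be the space $\Oo_\e$ with the product
\[ \varphi*\psi=(\psi\lhd\hat R_{(1)})\star(\varphi\lhd\hat R_{(2)}). \]
This product respects the bigrading, because $\hat R$ has total weight $0$. It agrees with $\star$ when one factor is in $\Oo(G)$, because $\hat R\in u_\e\otimes u_\e$. For $\varphi\in\Oo_{\mu,\nu}$ and $\psi\in\Oo_{\mu',\nu'}$, applying $\psi\otimes\varphi$ to the identity $\Delta^{\rm op}(h)R=\Theta\hat R\Delta(h)$ gives
\begin{equation}\label{absorb}
\Rr(\psi_{(2)},\varphi_{(2)})\;\varphi_{(1)}\star\psi_{(1)}=\e^{(\mu,\mu')}\,\varphi*\psi.
\end{equation}

\begin{lem}\label{lemB}
The algebra $\Bb$ is isomorphic to $\Oo_\e^{\rm op}$. Hence $\Bb^{\otimes r}$ is a domain of PI-degree $l^{rN}$. For $\lambda\in P_+$ and $\varphi\in\Oo_{\mu,\nu}$ we have
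\begin{equation}\label{pk}
p_\lambda*\varphi=\e^{(\lambda,\mu-\nu)}\,\varphi*p_\lambda,\qquad k_\lambda*\varphi=\e^{(\lambda,\mu-\nu)}\,\varphi*k_\lambda.
\end{equation}
\end{lem}

\begin{proof}
Theorem \ref{KR} gives $\hat R\,\Delta(\mathsf t^{-1})=\mathsf t^{-1}\otimes\mathsf t^{-1}$, so
\[ \tau(\varphi*\psi)(h)=(\psi\otimes\varphi)\bigl(\hat R\,\Delta(\mathsf t^{-1})\Delta(h)\bigr)=\bigl(\tau(\psi)\star\tau(\varphi)\bigr)(h). \]
Thus $\tau$ is the required isomorphism, and Th.\,\ref{DL} applies to $\Bb^{\otimes r}\cong\Oo_\e(G^r)^{\rm op}$.

By \eqref{kill}, the definition of $*$ gives $p_\lambda*\varphi=\varphi\star p_\lambda$ and $\varphi*k_\lambda=k_\lambda\star\varphi$. By \eqref{kill} again, \eqref{absorb} gives $\e^{(\lambda,\nu)}\varphi\star p_\lambda=\e^{(\lambda,\mu)}\varphi*p_\lambda$ and $\e^{-(\lambda,\nu)}k_\lambda\star\varphi=\e^{-(\lambda,\mu)}k_\lambda*\varphi$. These four equalities imply \eqref{pk}.
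\end{proof}

\subsection{Leading terms}
The vector space $\Le=\Bb^{\otimes r}$ is graded by $\Lambda=P^{2r}$, the subspace $\bigotimes_s\Oo_{\mu_s,\nu_s}$ having degree $\gamma=(\mu_s,\nu_s)_s$. We call $-\mu_s$ the entry of $\gamma$ at the position $s^-$, and $\nu_s$ its entry at the position $s^+$. Order the positions as follows:
\[ b_1^-<a_1^-<b_1^+<a_1^+<\dots<b_g^-<a_g^-<b_g^+<a_g^+<c_1^-<c_1^+<\dots<c_n^-<c_n^+. \]
Choose a total group order on $P$ for which the $\alpha_i$ are positive, and order $\Lambda$ lexicographically by the entries. Define a bicharacter of $\Lambda/l\Lambda$ by
\begin{equation}\label{sigma}
\sigma(\gamma,\gamma')=\prod_s\e^{(\mu_s-\nu_s,\,\mu'_s)}\prod_{s<t}\e^{(\mu_t-\nu_t,\,\mu'_s-\nu'_s)}\prod_{i=1}^g\e^{2(\mu_{a_i},\,\nu'_{b_i})}.
\end{equation}
Let $\gr\Le$ be the space $\Bb^{\otimes r}$ with the product $x\bullet y=\sigma(\gamma,\gamma')\,x*y$, for $x,y$ of degrees $\gamma,\gamma'$.

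\begin{prop}\label{leading}
If $x,y\in\Le$ have degrees $\gamma,\gamma'$, then
\[ xy=x\bullet y+(\text{terms of degree}>\gamma+\gamma'). \]
Consequently $\Le$ and $\gr\Le$ are domains.
\end{prop}

\begin{proof}
Each factor $\Rr$ in \eqref{rel1}--\eqref{rel3} makes the two legs of $R$ act on $\varphi$ and $\psi$, possibly through the antipode, which preserves weights. Say that a leg acts at $s^-$ if it acts by $\lhd$ in the factor $s$, and at $s^+$ if it acts by $\rhd$. By \eqref{shift}, a leg of weight $\beta$ adds $\beta$ to the entry at the position where it acts.

The second factor $\Rr$ of \eqref{rel1} is absorbed into the product $*$ by \eqref{absorb}. For the other factors, in the order written, the first and second legs act at the following positions:
\[
\begin{array}{ll}
\eqref{rel1}: & (s^-,s^+);\\[2pt]
\eqref{rel2}: & (b_i^-,a_i^+),\quad (b_i^-,a_i^-),\quad (a_i^-,b_i^+),\quad (b_i^+,a_i^+);\\[2pt]
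\eqref{rel3}: & (s^-,t^+),\quad (s^-,t^-),\quad (s^+,t^-),\quad (s^+,t^+).
\end{array}
\]
In every pair the first position precedes the second. So a term of $R$ of weights $(\beta,-\beta)$, with $\beta\in Q_+\setminus\{0\}$, strictly raises the degree. Modulo higher degrees we may therefore replace $R$ by $\Theta$ in these factors. For $\varphi\in\Oo_{\mu,\nu}$ and $\psi\in\Oo_{\mu',\nu'}$ this gives
\begin{align*}
\ii_s(\varphi)\ii_s(\psi)&\equiv\e^{(\mu-\nu,\mu')}\,\ii_s(\varphi*\psi),\\
\ii_{a_i}(\varphi)\ii_{b_i}(\psi)&\equiv\e^{(\mu-\nu,\mu'-\nu')+2(\mu,\nu')}\,\ii_{b_i}(\psi)\ii_{a_i}(\varphi),\\
\ii_t(\varphi)\ii_s(\psi)&\equiv\e^{(\mu-\nu,\mu'-\nu')}\,\ii_s(\psi)\ii_t(\varphi).
\end{align*}

Give any word in homogeneous elements $\ii_s(\varphi)$ the sum of the degrees of its letters. To multiply two pure tensors, one exchanges two letters once for each pair $s<t$, and then applies \eqref{rel1} once for each $s$. Each step produces the scalar displayed above, together with words of the same shape and of higher degree. The product of these scalars is \eqref{sigma}, which proves the formula.

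Finally, let $x,y$ be arbitrary nonzero elements, with lowest components $x_0,y_0$. Then $x_0\bullet y_0\neq0$ by Lem.\,\ref{lemB}, and it is the lowest component of both $xy$ and $x\bullet y$.
\end{proof}

The degrees occurring in $\Zz_0$ lie in $l\Lambda$. So $\Zz_0$ is central in each of the domains $\Le$, $\Bb^{\otimes r}$ and $\gr\Le$, and they coincide as $\Zz_0$-modules. Thus \S\ref{loc} applies to all three. From now on $\KK$ is the fraction field of $\Zz_0$.

\subsection{A lower bound on the PI-degree}

\begin{prop}\label{bound}
We have $\deg\Le\geq l^{g\dim\g+nN}$. Equivalently, $\rk\Zz(\Le)\leq l^{mn}$.
\end{prop}

\begin{proof}
The two claims are equivalent by \eqref{rank}, since $\dim\g=2N+m$. Every multilinear identity of $\Le$ holds in $\gr\Le$: evaluate it on homogeneous elements and apply Prop.\,\ref{leading}. So $\deg\Le\geq\deg\gr\Le$ by \S\ref{loc}(c), and it suffices to show that $\rk\Zz(\gr\Le)\leq l^{mn}$.

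Let $\EE=\KK\otimes_{\Zz_0}\Bb^{\otimes r}$, with the product $*$. It is a division algebra graded by $\Lambda/l\Lambda$, and its component $\EE_0$ of degree $0$ contains $\KK$. Its center $\FF$ satisfies $[\FF:\KK]=l^{rm}$, by Lem.\,\ref{lemB} and \eqref{rank}. Consider the $l^{2rm}$ nonzero monomials
\[ z=\bigotimes_s\,p_{\lambda_s}*k_{\kappa_s},\qquad\lambda_s,\kappa_s\in P_l. \]
Such a monomial has degree $(\delta_s,\delta_s)_s$, where $\delta_s=\lambda_s-\kappa_s$. By \eqref{pk},
\begin{equation}\label{zy}
z*y=\e^{(\lambda_s+\kappa_s,\,\mu-\nu)}\,y*z\qquad\text{for }y\in\ii_s(\Oo_{\mu,\nu}).
\end{equation}

\smallskip
\noindent{\it Step 1: the monomials form a $\KK$-basis of the centralizer $\mathcal C$ of $\EE_0$ in $\EE$.}
They lie in $\mathcal C$ by \eqref{zy}. The degree of $z$ determines each $\lambda_s-\kappa_s$ modulo $lP$. Its eigenvalues under conjugation by the $\ii_s(k_i^+)$ determine each $\lambda_s+\kappa_s$ modulo $lP$, by \eqref{nondeg}. As $l$ is odd, these data distinguish the monomials, which are therefore linearly independent.

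The $l^{rm}$ monomials with all $\lambda_s+\kappa_s\in lP$ belong to $\FF$ and have distinct degrees in $\Lambda/l\Lambda$. Hence the division subalgebra $\FF\EE_0$ satisfies $[\FF\EE_0:\KK]\geq l^{rm}[\EE_0:\KK]$. On the other hand, each of the $l^{2rm}$ homogeneous components of $\EE$ has the form $\EE_0*y$, so $[\EE:\KK]\leq l^{2rm}[\EE_0:\KK]$. Since $\mathcal C$ is the centralizer of $\FF\EE_0$, \S\ref{loc}(d) gives $[\mathcal C:\FF]\leq l^{rm}$. Thus $[\mathcal C:\KK]\leq l^{2rm}$, as required.

\smallskip
\noindent{\it Step 2: the center of $(\EE,\bullet)=Q(\gr\Le)$.}
The products $\bullet$ and $*$ agree when one factor is in $\EE_0$, so this center lies in $\mathcal C$. For a monomial $z$ and $y\in\ii_s(\Oo_{\mu,\nu})$, formulas \eqref{sigma} and \eqref{zy} give
\[ z\bullet y=\e^{2(\kappa_s,\,\mu-\nu)+2\eta}\;y\bullet z,\qquad
\eta=\begin{cases}(\delta_{a_i},\nu)&\text{if }s=b_i,\\ -(\delta_{b_i},\mu)&\text{if }s=a_i,\\ 0&\text{if }s=c_j.\end{cases} \]
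So conjugation by each such $y\neq0$ is diagonal in the basis of Step 1, and the center is spanned by the monomials it contains.

Let $z$ be one of them, and let $s$ run through the $a_i$ and $b_i$. Taking $y=\ii_s(p_\lambda)$ for all $\lambda\in P_+$ shows that $\delta_{a_i},\delta_{b_i}\in lP$. Taking next $y=\ii_s(k_1^+),\dots,\ii_s(k_m^+)$ shows that $\kappa_s\in lP$. Hence $\lambda_s=\kappa_s=0$ for these $s$. For $s=c_j$, the second choice of $y$ gives $\kappa_s=0$. Only the $\lambda_{c_j}\in P_l$ remain free, so there are at most $l^{mn}$ central monomials.
\end{proof}

\section{Centers of graph algebras at roots of unity}\label{centers}

\subsection{Two coverings of the representation variety}
Put $X=G^r={\rm Spec}\,\Zz_0$ and $\cc=T/W={\rm Spec}\,I$, and let $\chi\colon G\to\cc$ be the quotient map. By Steinberg \cite{St}, $\cc$ is an affine space, $\chi$ is smooth at the regular elements of $G$, and the non-regular elements form a closed subset of codimension $3$. Let $[l]\colon\cc\to\cc$ be the map $\chi(t)\mapsto\chi(t^l)$. With $M_0$ as in \eqref{M0}, define the fiber products of schemes
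\begin{align*}
Y&=\{(x,y_1,\dots,y_n)\in X\times\cc^n\ :\ [l](y_j)=\chi(M_j(x))\text{ for }1\leq j\leq n\},\\
Y'&=\{(x,y_0,\dots,y_n)\in X\times\cc^{n+1}\ :\ [l](y_j)=\chi(M_j(x))\text{ for }0\leq j\leq n\}.
\end{align*}
Their coordinate rings are
\begin{equation}\label{OY}
\Oo(Y)=\Zz_0\otimes_{(I^{[l]})^{\otimes n}}I^{\otimes n},\qquad\Oo(Y')=\Oo(Y)\otimes_{I^{[l]}}I,
\end{equation}
where $f^{[l]}$ in the $j$-th copy of $I$ is identified with $f\circ M_j$. By Lem.\,\ref{traces} they are free over $\Zz_0$, of ranks $l^{mn}$ and $l^{m(n+1)}$. Note that $(g,n)\neq(0,1)$ means $r\geq2$.

\begin{lem}\label{smooth}
If $r\geq2$, the map $(M_0,\chi(M_1),\dots,\chi(M_n))\colon X\to G\times\cc^n$ is smooth outside a closed subset of codimension at least $2$. In particular $M_0$ is dominant.
\end{lem}

\begin{proof}
Let $G$ act on $\g$ by the adjoint action. Let $X_1\subset X$ be the closed set of points whose coordinates fix a common nonzero $\xi\in\g$. By the Jordan decomposition, $\xi$ can be taken semisimple or nilpotent. The centralizers $H$ of such elements fall into finitely many conjugacy classes. Each has codimension $c\geq2$, since nonzero adjoint orbits have positive even dimension (see \cite{CM} for both facts). The union of the conjugates of $H^r$ has dimension at most $c+r(\dim G-c)\leq\dim X-2$. So $X_1$ has codimension at least $2$.

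It remains to prove smoothness at a point $x\notin X_1$ where $M_1,\dots,M_n$ are regular. For a map $C\colon X\to G$, let $\theta_C=dC\,C^{-1}\colon T_xX\to\g$, so that $\theta_{CC'}=\theta_C+C\theta_{C'}$. The forms $\theta_{B_i},\theta_{A_i},\theta_{M_j}$ ($j\geq1$) identify $T_xX$ with $\g^r$. Let $\langle\,,\rangle$ be the Killing form. Under $\chi\circ M_j$, the covectors of $\cc$ pull back injectively to forms $\langle\xi_j,\theta_{M_j}\rangle$. Here $M_j$ fixes $\xi_j$, because $\chi$ is invariant under conjugation. So we must show that a relation
\[ \langle\xi,\theta_{M_0}\rangle=\sum_{j=1}^n\langle\xi_j,\theta_{M_j}\rangle,\qquad M_j\xi_j=\xi_j, \]
forces $\xi=0$; all the $\xi_j$ then vanish as well.

Write $M_0=C_1\cdots C_{g+n}$, where the $C_k$ are the $g$ commutators followed by the $M_j$. They involve disjoint sets of coordinates, and $\theta_{M_0}=\sum_kC_1\cdots C_{k-1}\theta_{C_k}$. We show by induction on $k$ that the coordinates occurring in $C_k$ fix $\xi$. By the induction hypothesis, the $k$-th term on the left of the relation is $\langle\xi,\theta_{C_k}\rangle$. If $C_k=M_j$, we get $\xi=\xi_j$, which is fixed by $M_j$. If $C_k=BA^{-1}B^{-1}A$, put $A'=BA^{-1}B^{-1}$. Then
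\[ \theta_{C_k}=(1-A')\theta_B+A'(1-B)\theta_A,\qquad\langle\xi,\theta_{C_k}\rangle=0. \]
The first summand shows that $A'$ fixes $\xi$, and then the second shows that $B$ does. Hence so does $A$. Thus all coordinates of $x$ fix $\xi$, and $\xi=0$ since $x\notin X_1$.
\end{proof}

\begin{prop}\label{normal}
The ring $\Oo(Y)$ is an integrally closed domain. If $r\geq2$, so is $\Oo(Y')$.
\end{prop}

\begin{proof}
{\it Normality.} The map $(\chi(M_j))_{j\geq1}\colon X\to\cc^n$ is smooth outside codimension $2$, by Steinberg's results. For $r\geq2$ the same holds for $(\chi(M_j))_{j\geq0}\colon X\to\cc^{n+1}$. Indeed, on the open set given by Lem.\,\ref{smooth} the map $M_0$ is smooth, so its value is regular outside codimension $3$. Over these smooth loci, the projections $Y\to\cc^n$ and $Y'\to\cc^{n+1}$ to the $y$-coordinates are smooth by base change, so $Y$ and $Y'$ are smooth there. They are also finite and flat over the smooth variety $X$. So they are Cohen--Macaulay and regular in codimension $1$, hence normal by Serre's criterion.

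\smallskip
{\it Connectedness.} As $Y$ is an image of $Y'$, it is enough to show that $Y'$ is connected for every $r\geq1$. The map $Y'\to X$ is open and closed, so each connected component meets the fiber over the identity $e$. Put $T_l=\{t\in T:t^l=1\}$. That fiber consists of the points $(e,\chi(\zeta_0),\dots,\chi(\zeta_n))$ with all $\zeta_j\in T_l$. Denote the component of such a point by $[\zeta_0,\dots,\zeta_n]$. It depends only on the $W$-orbit of each $\zeta_j$.

Fix $j\geq1$. For $t\in T$, set $M_j=t^l$, set the other coordinates of $x$ equal to $1$, and replace $\zeta_0,\zeta_j$ by $\zeta_0t,\zeta_jt$. This is a connected family in $Y'$, so
\begin{equation}\label{move}
[\zeta_0,\dots,\zeta_j,\dots]=[\zeta_0t,\dots,\zeta_jt,\dots]\qquad\text{for }t\in T_l.
\end{equation}
Thus every component has the form $[\zeta]:=[\zeta,1,\dots,1]$. We claim that
\begin{equation}\label{move2}
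[\zeta]=[\zeta\,t\,w(t)^{-1}]\qquad\text{for }t\in T_l,\ w\in W.
\end{equation}
If $n\geq1$, then \eqref{move} gives $[\zeta]=[\zeta t,t,1,\dots]=[\zeta t,w(t),1,\dots]=[\zeta\,t\,w(t)^{-1}]$.

If $n=0$, lift $w$ to $\dot w\in G$. For $t\in T$, set $B_1=t^l$, $A_1=\dot w^{-1}$, and the other coordinates equal to $1$. Then $M_0=(t\,w(t)^{-1})^l$, so taking $y_0=\chi(\zeta\,t\,w(t)^{-1})$ gives a connected family in $Y'$. When $t\in T_l$ we have $B_1=1$, so $A_1$ can be moved to $1$ in $G$ without changing $M_0$ or $y_0$. Hence the family meets both components in \eqref{move2}, which proves the claim.

Finally, take for $w$ the $i$-th simple reflection and $t=\alpha_i^\vee(\e)$. Then $t\,w(t)^{-1}=\alpha_i^\vee(\e^2)$. These elements generate $T_l$, since $G$ is simply-connected and $l$ is odd. So there is only one component.
\end{proof}

\subsection{Center and PI-degree of \texorpdfstring{$\Le$}{the graph algebra}}

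\begin{teo}\label{centerL}
The inclusion of $\Zz_0$ and the maps $\ii_{c_j}\circ\qTr$ induce an isomorphism $\Oo(Y)\to\Zz(\Le)$. Moreover $\deg\Le=l^{g\dim\g+nN}$.
\end{teo}

\begin{proof}
The morphism exists by Lem.\,\ref{central} and \eqref{adams}. It is injective by \S\ref{loc}(a), applied to the domain $\Oo(Y)$. So $\rk\Zz(\Le)\geq l^{mn}$, and equality holds by Prop.\,\ref{bound}. This gives the PI-degree. Surjectivity follows from Prop.\,\ref{normal} and \S\ref{loc}(b).
\end{proof}

Together with Lem.\,\ref{central} and Prop.\,\ref{leading}, this proves Th.\,\ref{A}.

\subsection{Quantum moment map and invariant elements}\label{invariants}

\begin{prop}\label{centralizer}
The morphism $\dd$ is injective, and $\Lu$ is the centralizer of its image in $\Le$.
\end{prop}

\begin{proof}
For $r=1$, $\dd$ is the identity. For $r\geq2$ it is injective on $\Oo(G)$, by \eqref{M0} and Lem.\,\ref{smooth}, hence injective by \S\ref{loc}(a).

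Since $R\in u_\e\otimes u_\e$, formula \eqref{moment} shows that every $x\in\Lu$ commutes with the image of $\dd$. Conversely, suppose that $x$ commutes with this image. By \eqref{kill}, formula \eqref{moment} for $\varphi=k_\lambda$ reads
\[ x\,\dd(k_\lambda)=\dd(k_\lambda)\,(x\cdot K_{-2\lambda}). \]
As $\dd(k_\lambda)\neq0$ and $\Le$ is a domain, we get $x\cdot K_{-2\lambda}=x$ for all $\lambda\in P_+$. Since $l$ is odd, $x$ is fixed by every $K_\mu$.

Next take $\varphi=k_i^\pm$. For weight reasons, only the terms $1\otimes1$ and $E_i\otimes F_i$ of \eqref{Rhat} contribute. Using \eqref{kpm} and the invariance of $x$ under the $K_\mu$, we obtain
\begin{align*}
x\,\dd(k_i^+)&=\dd(k_i^+)\,x+(\e^{d_i}-\e^{-d_i})\,\dd(k_{\varpi_i})\,(x\cdot E_i),\\
x\,\dd(k_i^-)&=\dd(k_i^-)\,x+(\e^{d_i}-\e^{-d_i})\,\dd(k_{\varpi_i})\,(x\cdot F_iK_{-\varpi_i}).
\end{align*}
Cancelling once more gives $x\cdot E_i=x\cdot F_i=0$. So $x\in\Lu$.
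\end{proof}

In particular $\Lu$ is a domain containing $\Zz_0$. It is a finite module over $\Zz_0$, since $\Zz_0$ is Noetherian. So \S\ref{loc} applies, and $Q(\Lu)=\KK\otimes_{\Zz_0}\Lu$ is a division algebra. It is the centralizer of the image of $\dd$ in $Q(\Le)$.

\begin{teo}\label{centerLu}
Let $r\geq2$. The isomorphism $\Oo(Y)\cong\Zz(\Le)$ and the map $\dd\circ\qTr$ induce an isomorphism $\Oo(Y')\to\Zz(\Lu)$. Moreover $\deg\Lu=l^{g\dim\g+(n-1)N-m}$.
\end{teo}

\begin{proof}
By Th.\,\ref{centerL}, the center of $Q(\Le)$ is the function field $\mc(Y)$. We view it as an extension of $\mc(G)$ through the dominant map $M_0$. By the case $(g,n)=(0,1)$ of the same theorem, the center of $Q(\Ll_{0,1}^\e)$ is $\mc(G)\otimes_{I^{[l]}}I$. The algebra
\[ \mathcal A=\mc(Y)\otimes_{\mc(G)}Q(\Ll_{0,1}^\e) \]
has dimension $l^{\dim\g}$ over $\mc(Y)$. It is obtained from $Q(\Ll_{0,1}^\e)$ by extending scalars from its center to $\mc(Y)\otimes_{I^{[l]}}I$. By \eqref{OY} and Prop.\,\ref{normal}, this last ring is the field $\mc(Y')$, of degree $l^m$ over $\mc(Y)$. So $\mathcal A$ is simple, with center $\mc(Y')$.

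By \eqref{M0}, $z\otimes\varphi\mapsto z\,\dd(\varphi)$ defines a morphism $\mathcal A\to Q(\Le)$. It is injective because $\mathcal A$ is simple, and the centralizer of its image is $Q(\Lu)$. By \S\ref{loc}(d), the center of $Q(\Lu)$ is $\mc(Y')$, and
\[ (\deg\Lu)^2=\frac{[Q(\Le):\mc(Y)]}{[\mathcal A:\mc(Y)]\,[\mc(Y'):\mc(Y)]}=\frac{l^{2g\dim\g+2nN}}{l^{2N+m}\;l^m}. \]
This is the stated PI-degree.

The subring $\Oo(Y')$ of $\mc(Y')$ is generated by $\Zz(\Le)$ and $\dd(\qTr(I))$. So it lies in $\Le\cap\mc(Y')=\Zz(\Lu)$. It is integrally closed and has the same rank as $\Zz(\Lu)$, so the two are equal by \S\ref{loc}(b).
\end{proof}

This proves Th.\,\ref{B}.

\begin{remark}\label{exception}
For $(g,n)=(0,1)$, Prop.\,\ref{centralizer} gives $\Ll_{0,1}^{u_\e}=\Zz(\Ll_{0,1}^\e)$, which has rank $l^m$ over $\Zz_0$. The $\qTr(\chi_\lambda)$ with $\lambda\in P_l$ include $1$, and they form a basis both of this center over $\Zz_0$ and of $\Zz_1$ over $\Oo(G)^G$. So $\Zz_0\cap\Zz_1=\Oo(G)^G$, and the source of $j_2$ has rank $l^{2m}$. This is why the case is excluded from Th.\,\ref{C}(3).
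\end{remark}

\subsection{Proof of Theorem \ref{C}}\label{end}
By Th.\,\ref{centerL}, Th.\,\ref{centerLu} and Rmk.\,\ref{exception}, each of the centers is $\Oo(Y)$ or, for $r\geq2$, $\Oo(Y')$. These rings are Noetherian, integrally closed by Prop.\,\ref{normal}, and free over $\Zz_0$ of the stated ranks.

By \eqref{adams}, $\qTr$ maps $I^{[l]}$ into $(\Zz_0\cap\Zz_1)(\Ll_{0,1}^\e)$. In view of \eqref{OY}, the isomorphism of Th.\,\ref{centerL} therefore factors as a surjection from $\Oo(Y)$ onto the source of $j$, followed by $j$. Hence $j$ is an isomorphism. In the same way, the isomorphism of Th.\,\ref{centerLu} factors as a surjection from $\Oo(Y')$ onto the source of $j_2$, followed by $j_2$. Hence $j_2$ is an isomorphism.

Finally, let $\fA$ be $\Le$ or $\Lu$. Its trace ring is the subring of $Q(\Zz(\fA))$ generated by the coefficients of the reduced characteristic polynomials of the elements of $\fA$. These elements are integral over $\Zz_0$, hence so are their eigenvalues, and so are the coefficients. The coefficients thus lie in the integrally closed ring $\Zz(\fA)$. Conversely, any $z\in\Zz(\fA)$ is the reduced trace of $z/\deg\fA$. So the trace ring is $\Zz(\fA)$. \qed

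\end{document}
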